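# Precedence-Constrained Scheduling of Unit Jobs on Any Number of Machines in $2^{o(n)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$, the problem of finishing $n$ partially ordered unit jobs as early as possible on $m$ identical machines. For unrestricted $m$, the best known running time was the $O(1.995^n)$ of Nederlof, Swennenhuis and Węgrzycki.

We solve the problem in $2^{O(n(\log\log n)^4/\sqrt{\log n})}$ time for every $m$, using the recent subexponential algorithm for bounded-width satisfiability as a black box. Independently of that algorithm, we solve it in $O^\star(3^{n/2})\le O(1.733^n)$ time. The second bound comes from a recursion over maximal antichains that runs in $O^\star(3^{|C|})$ time, where $C$ is a vertex cover of the comparability graph. The previous bound for this parameter was $O^\star(169^{|C|})$.

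## 1 Introduction

An instance of $P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ consists of $n$ jobs, a partial order $\prec$ on them, and a number $m$ of machines. Each job must be assigned to a time slot. A slot holds at most $m$ jobs, and $u\prec v$ forces $u$ into an earlier slot than $v$. We want to minimize the *makespan*, the last slot in use. Ullman [23] proved that this is NP-hard.

The case of few machines has advanced quickly. Nederlof, Swennenhuis and Węgrzycki [17] gave a $(1+n/m)^{O(\sqrt{nm})}$ time algorithm, which is subexponential for $m=o(n)$. A 2026 preprint of OpenAI [18] solves $m=3$ in polynomial time, and Jansen [11] extends this to $n^{O(m^2)}$ time.

None of these bounds is subexponential when $m=\Theta(n)$. To our knowledge, the best bound valid for all $m$ is still the $O(1.995^n)$ of Nederlof, Swennenhuis and Węgrzycki [16]. Reductions from Biclique [12] and Densest $\kappa$-Subgraph [16] suggested that only the base could be improved. In October 2026, however, preprints of OpenAI [19] and Claude (Anthropic) [3] announced subexponential algorithms for 3-SAT, refuting the Exponential Time Hypothesis. We show that these carry over to scheduling.

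**Theorem 1.1.** *$P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ can be solved deterministically in $2^{O(n(\log\log n)^4/\sqrt{\log n})}$ time.*

Theorem 1.1 depends on the satisfiability algorithm of [3], which we state as Theorem 6.1 and do not reprove. Our other two results do not depend on it, or on any other recent preprint.

**Theorem 1.2.** *$P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ can be solved deterministically in $O^\star(3^{n/2})\le O(1.733^n)$ time.*

As in [16], we balance the number of antichains against the size of a vertex cover of the comparability graph. Most of the gain comes from replacing the $O^\star(169^{|C|})$ time algorithm of [16].

**Theorem 1.3.** *$P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ can be solved deterministically in $O^\star(3^{|C|})$ time, where $C$ is a minimum vertex cover of the comparability graph.*

The authors of [16] named $O(1.9^n)$ and $O^\star(10^{|C|})$ as bounds that would probably need new ideas to beat. Theorems 1.2 and 1.3 beat both.

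**Our approach for Theorem 1.1.** Naming a slot for every job takes about $n\log n$ bits, which is too many for the new satisfiability algorithms to help. By [17] we may assume $m>n/\log n$. The makespan can still be linear in $n$, but fewer than $\log n$ slots can be full. Graham's analysis of list scheduling [8] then confines every job to a known window of $O(\log n)$ slots. We enforce the capacities by giving small groups of jobs a quota in each slot that could overflow. The resulting formula has $O(n\log\log n)$ variables and width $O(\log\log n)$.

**Our approach for Theorem 1.3.** We start from an exchange argument of Dolev and Warmuth [7]: if sinks are postponed whenever possible, the first slot with room for a sink determines which non-sinks come before it. In [17] this decomposition is combined with memoization, and sinks are counted instead of tracked individually. We use both ideas.

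Our recursion differs in where it cuts. A slot can contain any subset of a large antichain, so we never guess its contents. We guess a *maximal* antichain that contains its non-sinks, and let the left subproblem decide which jobs of this antichain to leave for its last, partly filled slot.

> **Key Insight:** At any depth of this recursion, a subproblem is described by three antichains. The subproblem and its next cut can be recovered together from one ternary label per job of the vertex cover.

The labels play the role of the fingerprints of [16], but they appear only in the analysis. The algorithm does not need to know the vertex cover.

### Related Work

Polynomial time algorithms are classical for trees [9], for two machines [4] and for interval orders [20]. Our recursion is polynomial on every class of orders with polynomially many maximal antichains, which includes interval orders (Remark 4.5).

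**Exponential time and parameterized algorithms.** The problem is W[2]-hard when parameterized by $m$ [2]. Cygan et al. [5] broke the $2^n$ barrier for total completion time on one machine with precedence constraints.

The new satisfiability algorithms have been applied to Set Cover and Hamiltonicity by Koana, Kumabe and Nederlof [13], and to Set Packing by Kundu, Panolan, Saurabh and Zehavi [14]. Section 6 follows their plan of finding a short encoding of a solution. Short binary addresses are used in [14], with the same $(\log\log)^4$ overhead as ours, and counts per group are used in [13].

**Approximation.** List scheduling has ratio $2-1/m$ [8], and Svensson [21] gave conditional evidence that no constant ratio below $2$ is achievable in polynomial time. Approximation schemes for fixed $m$ began with Levey and Rothvoß [15].

### Organization

Section 2 fixes notation and Section 3 proves the recurrence. Sections 4, 5 and 6 prove Theorems 1.3, 1.2 and 1.1, respectively. Section 6 can be read directly after Section 2. Section 7 lists open questions.

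## 2 Preliminaries

We write $[c]=\{1,\dots,c\}$. Logarithms are binary, and $O^\star$ suppresses factors polynomial in $n$.

**The precedence order.** The set of jobs is $V$, and $\prec$ is a strict partial order, so it is transitive. We assume $1\le m\le n$. For $X\subseteq V$, let $\mathsf{pred}(X)$ and $\mathsf{succ}(X)$ be the sets of jobs that strictly precede, respectively strictly succeed, some job of $X$. Let $\mathsf{pred}[X]=\mathsf{pred}(X)\cup X$, and let $\mathsf{sinks}(X)$ be the set of jobs of $X$ without a successor in $X$. We call $X$ a *downset* if $\mathsf{pred}(X)\subseteq X$.

An *antichain* is a set of pairwise incomparable jobs, and $\#\mathrm{AC}$ is the number of antichains. A *maximal antichain of $W$* is an inclusion-maximal antichain among the subsets of $W$. The *comparability graph* has an edge between any two comparable jobs. Thus $C$ is a vertex cover of it exactly when $V\setminus C$ is an antichain.

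**Schedules.** A *schedule* of makespan at most $T$ is a map $\tau:V\to[T]$ that takes each value at most $m$ times and satisfies $\tau(u)<\tau(v)$ whenever $u\prec v$.

**Claim 2.1.** *Let $W\subseteq V$.*

*(a) If $Q$ is a maximal antichain of $W$, then $W\cap\mathsf{pred}(Q)$, $Q$ and $W\cap\mathsf{succ}(Q)$ partition $W$. In particular, $Q=\mathsf{sinks}(W\setminus\mathsf{succ}(Q))$.*

*(b) Every antichain $F\subseteq W$ lies in a maximal antichain $Q$ of $W$ with $W\cap\mathsf{succ}(Q)=W\cap\mathsf{succ}(F)$.*

*Proof.* In (a), the three sets are disjoint because $Q$ is an antichain, and they cover $W$ because $Q$ is maximal.

For (b), take the antichain $Q=\mathsf{sinks}(W\setminus\mathsf{succ}(F))$. It contains $F$, and all its successors in $W$ lie in $\mathsf{succ}(F)$. This gives the equality. Every job of $W$ lies in $\mathsf{succ}(F)$ or in $\mathsf{pred}[Q]$, so $Q$ is maximal. ∎

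## 3 Splitting Schedules at Maximal Antichains

### 3.1 Subproblems and placements

We measure length in machine positions, so that the last slot can be partly filled. Positions are numbered $1,2,\dots$, and position $p$ belongs to slot $\lceil p/m\rceil$.

**Definition 3.1 (Subproblem and placement).** A *subproblem* is a pair $(W,Z)$ with $W\subseteq V$ and $Z\subseteq\mathsf{sinks}(W)$. The jobs of $Z$ are *flexible* and those of $W\setminus Z$ are *rigid*. A *placement of length* $c\ge0$ is an injective map $\pi:W\to[c]$ such that

- **(P1)** $\lceil\pi(u)/m\rceil<\lceil\pi(v)/m\rceil$ for all $u\prec v$ in $W$, and
- **(P2)** $\pi(v)\le m\lfloor c/m\rfloor$ for all rigid $v$.

Let $\mathrm{opt}(W,Z)$ be the minimum length of a placement. The subproblem is *tight* if $\mathrm{opt}(W,Z)=|W|$.

Condition (P2) says that only flexible jobs may use an incomplete last slot. Hence $\mathrm{opt}(V,\emptyset)$ is $m$ times the optimal makespan. Also $\mathrm{opt}(\emptyset,\emptyset)=0$, and $\mathrm{opt}(W,Z)\ge|W|$ always holds.

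**Definition 3.2 (Split).** A *split* is a triple $(W,Z,Q)$, where $(W,Z)$ is a subproblem with $W\neq\emptyset$ and $Q$ is a maximal antichain of $W$. Its *left part* $(W_L,Z_L)$ and *right part* $(W_R,Z_R)$ are
$$
\begin{aligned}
W_L&=(W\setminus Z)\setminus\mathsf{succ}(Q), & Z_L&=Q\setminus Z,\\
W_R&=W\cap\mathsf{succ}(Q), & Z_R&=Z\cap\mathsf{succ}(Q).
\end{aligned}
$$

Both parts are subproblems. No job of $Z$ lies in $\mathsf{pred}(Q)$, so Claim 2.1(a) gives
$$
W=W_L\sqcup(Z\cap Q)\sqcup W_R\qquad\text{and}\qquad W_L\setminus Z_L=W\cap\mathsf{pred}(Q).\tag{1}
$$
The jobs of $Z\cap Q$ belong to neither part. They will fill unused positions.

### 3.2 The recurrence

**Theorem 3.3.** *For every subproblem $(W,Z)$ with $W\ne\emptyset$,*
$$
\mathrm{opt}(W,Z)=\min_Q\ \max\Big\{|W|,\ m\big\lceil|W_L|/m\big\rceil+\mathrm{opt}(W_R,Z_R)\Big\},
$$
*where $Q$ ranges over the maximal antichains of $W$ for which $(W_L,Z_L)$ is tight.*

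*Proof.* **($\le$):** Fix such a $Q$. Put $x=|W_L|$, $y=m\lceil x/m\rceil$, $c_R=\mathrm{opt}(W_R,Z_R)$ and $c=\max\{|W|,y+c_R\}$.

Define $\pi$ by placing the left part optimally on positions $1,\dots,x$ and shifting an optimal placement of the right part by $y$. Among positions $x+1,\dots,c$, exactly $c-x-|W_R|$ are unused. By (1) this is at least $|Z\cap Q|$, and we put $Z\cap Q$ on these positions arbitrarily.

To check (P1), let $u\prec v$ in $W$. Then $u\notin Z$, so $u\in W_L\cup W_R$. Moreover, $u\in W_R$ implies $v\in W_R$. This leaves three cases.

- If $u$ and $v$ lie in the same part, (P1) is inherited, since $m$ divides $y$.
- If $u\in W_L$ and $v\in W_R$, then $\pi(u)\le y<\pi(v)$.
- If $u\in W_L$ and $v\in Z\cap Q$, then $u$ is rigid in the left part by (1). Hence $\pi(u)\le m\lfloor x/m\rfloor<\pi(v)$.

For (P2), a rigid job of $(W,Z)$ either lies in $W_L$ or is rigid in the right part. Its position is therefore at most $y+m\lfloor c_R/m\rfloor\le m\lfloor c/m\rfloor$.

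**($\ge$):** Let $c=\mathrm{opt}(W,Z)$. Among the placements of length $c$, choose $\pi$ to minimize the sum of the positions of the rigid jobs. Let $x\ge0$ be largest such that positions $1,\dots,x$ all hold rigid jobs. Put $x_0=m\lfloor x/m\rfloor$ and $y=m\lceil x/m\rceil$. Let $F$ be the possibly empty set of jobs on positions $x_0+1,\dots,x$. These positions lie in the same slot as position $x+1$, so $F$ is an antichain.

We claim that every rigid job $v$ with $\pi(v)>x$ lies in $\mathsf{succ}(F)$. Suppose not, and take a counterexample $v$ with smallest position. Then $\pi(v)>x+1$ by the choice of $x$. Every predecessor $u\in W$ of $v$ is rigid and lies outside $F\cup\mathsf{succ}(F)$. The choice of $v$ therefore gives $\pi(u)\le x_0$.

Move $v$ to position $x+1$. If that position held a job, then this job is flexible, and we move it to the old position of $v$. The predecessors of $v$ remain in earlier slots, and the job that moved later has no successor in $W$. So we obtain a placement of length $c$ with a smaller sum. This contradiction proves the claim.

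By Claim 2.1(b), there is a maximal antichain $Q\supseteq F$ of $W$ with $W_R=W\cap\mathsf{succ}(F)$. By (P1), all jobs of $W_R$ have positions larger than $y$. Together with the claim, this shows that $W_L$ consists exactly of the jobs on positions $1,\dots,x$. Since $F\subseteq Z_L$, the restriction of $\pi$ to $W_L$ is a placement of the left part of length $x=|W_L|$. Thus the left part is tight.

Finally, (P2) gives $x\le m\lfloor c/m\rfloor$, so $y\le c$. Subtracting $y$ from the positions of $W_R$ gives a placement of the right part of length $c-y$. Hence $y+\mathrm{opt}(W_R,Z_R)\le c$, and also $|W|\le c$. ∎

## 4 An $O^\star(3^{|C|})$ Algorithm Parameterized by Vertex Cover

In this section we prove Theorem 1.3.

### 4.1 The algorithm

We evaluate Theorem 3.3 with memoization, starting from $(V,\emptyset)$.

> **Algorithm 1:** $\mathtt{solve}(W,Z)$
>
> 1. If $W=\emptyset$, return $0$. If a value is stored for $(W,Z)$, return it.
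> 2. For each maximal antichain $Q$ of $W$, compute $c_L=\mathtt{solve}(W_L,Z_L)$ and $c_R=\mathtt{solve}(W_R,Z_R)$.
> 3. Store and return the minimum of $\max\{|W|,\ m\lceil|W_L|/m\rceil+c_R\}$ over all $Q$ with $c_L=|W_L|$.

A subproblem is *reachable* if it is $(V,\emptyset)$ or a part of a split of a reachable subproblem. A split $(W,Z,Q)$ is reachable if $(W,Z)$ is. The next two subsections prove the following bound.

**Lemma 4.1.** *If $C$ is a vertex cover of the comparability graph, there are at most $3^{|C|+2}$ reachable splits.*

**Correctness.** Passing to a part of a split adds no job and makes no flexible job rigid. Consider any $q\in Q$. It is absent from the right part. In the left part it is either absent or has changed from rigid to flexible. So $|W|+|W\setminus Z|$ decreases in every recursive call.

By induction and Theorem 3.3, $\mathtt{solve}(W,Z)$ returns $\mathrm{opt}(W,Z)$. The first half of the proof of Theorem 3.3 shows how to construct a placement of that length.

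**Run time analysis.** The maximal antichains of $W$ are the maximal independent sets of its comparability graph. They can be listed in polynomial time per set [22]. We keep the stored values in a balanced search tree. Each reachable split is then processed once, in polynomial time, and Lemma 4.1 gives Theorem 1.3.

### 4.2 Descriptions of reachable subproblems

For the analysis only, extend the order to $V^+=V\cup\{\bot,\top\}$, where $\bot$ is below and $\top$ is above all other elements. For the rest of this section, $\mathsf{pred}$ and $\mathsf{succ}$ are taken in $V^+$.

**Definition 4.2 (Description).** A *description* of $(W,Z)$ is a triple $(A,B,Y)$ of antichains of $V^+$ such that

- **(D1)** $W=(\mathsf{succ}(A)\cap\mathsf{pred}(Y))\setminus\mathsf{succ}(B)$,
- **(D2)** $W\setminus Z=\mathsf{succ}(A)\cap\mathsf{pred}(B)$,
- **(D3)** $Z\subseteq B\subseteq\mathsf{pred}[Y]$.

**Claim 4.3.** *Every reachable subproblem has a description.*

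*Proof.* The triple $(\{\bot\},\{\top\},\{\top\})$ describes $(V,\emptyset)$. Let $(A,B,Y)$ describe $(W,Z)$, and consider a split $(W,Z,Q)$. By (D1)–(D3), $Q\subseteq W\subseteq\mathsf{succ}(A)\cap\mathsf{pred}[B]$. Hence
$$
\mathsf{succ}(Q)\subseteq\mathsf{succ}(A)\qquad\text{and}\qquad\mathsf{pred}(Q)\subseteq\mathsf{pred}(B).
$$

The right part is described by $(Q,B,Y)$. To see this, intersect both sides of (D1) and (D2) with $\mathsf{succ}(Q)$, and note that $Z_R\subseteq Z$.

The left part is described by $(A,Q,B)$. Its condition (D1) is the definition of $W_L$ combined with the old (D2). For its condition (D2), observe that
$$
\mathsf{succ}(A)\cap\mathsf{pred}(Q)\subseteq\mathsf{succ}(A)\cap\mathsf{pred}(B)\subseteq W\subseteq\mathsf{succ}(A).
$$
Thus $\mathsf{succ}(A)\cap\mathsf{pred}(Q)=W\cap\mathsf{pred}(Q)$, which equals $W_L\setminus Z_L$ by (1). Its condition (D3) is $Z_L\subseteq Q\subseteq\mathsf{pred}[B]$, which we already know. ∎

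### 4.3 Fingerprints: the proof of Lemma 4.1

Let $I=V\setminus C$, which is an antichain. Put $C^-=\mathsf{pred}(I)\cup\{\bot\}$ and $C^+=V^+\setminus(I\cup C^-)$. Then $C^-$ and $C^+$ partition $C\cup\{\bot,\top\}$, and
$$
\mathsf{pred}(C^-\cup I)\subseteq C^-,\qquad\mathsf{succ}(I\cup C^+)\subseteq C^+.\tag{2}
$$
The first inclusion holds by transitivity, and it implies the second.

For each reachable split $(W,Z,Q)$, fix a description $(A,B,Y)$ of $(W,Z)$. Write $D$ for the downset $\mathsf{pred}(Y)$.

**Definition 4.4 (Fingerprint).** The *fingerprint* of the split gives every $v\in C^-\cup C^+$ a label in $\{0,1,2\}$ as follows.

| Type | Applies to $v$ in | Label 0 | Label 1 | Label 2 |
|---|---|---|---|---|
| (i) | $C^+\setminus D$ | $v\notin Y$ | $v\in Y\setminus B$ | $v\in Y\cap B$ |
| (ii) | $C^+\cap D$ | $v\notin W$ | $v\in W\setminus W_R$ | $v\in W_R$ |
| (iii) | $C^-\setminus\mathsf{pred}(D)$ | $v\notin D$ | $v\in D\setminus B$ | $v\in D\cap B$ |
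| (iv) | $C^-\cap\mathsf{pred}(D)$ | $v\notin A\cup Q\cup B$ | $v\in(A\cup Q)\setminus B$ | $v\in B$ |

A fingerprint records the labels but not the types, so there are at most $3^{|C|+2}$ fingerprints. To prove Lemma 4.1, we recover the split from its fingerprint.

**Step 1: Recovering $D$ and the types.** Process $V^+$ so that every element comes after all its successors.

Let $v\in I\cup C^+$. By (2), its successors lie in $C^+$, and their types are already known. An element of $C^+$ lies in $Y$ exactly when it has type (i) and a nonzero label, since the antichain $Y$ is disjoint from $D$. So we can tell whether $v$ has a successor in $Y$, that is, whether $v\in D$. If $v\in C^+$, this gives its type.

Let $v\in C^-$. We already know whether it has a successor in $D$. If it does, it has type (iv) and lies in $D$. Otherwise it has type (iii), and its label says whether it lies in $D$.

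The labels of type (i) now also give the set $Y\cap B\cap C^+$.

**Step 2: Recovering $W$, $W_R$ and $Q$.** By (D1), $W\subseteq D$. For $v\in C^+\cap D$, the label gives membership in $W$ and in $W_R$.

Let $v\in(C^-\cup I)\cap D$. By (2), all predecessors of $v$ have type (iv). If one of them has label 2, then $v\in\mathsf{succ}(B)$, so $v\notin W$. Otherwise $v\notin\mathsf{succ}(B)$, and the predecessors of $v$ with label 1 are exactly its predecessors in $A\cup Q$. In this case two equivalences hold.

- *$v\in W$ if and only if $v$ has a predecessor with label 1.* This follows from (D1) and $\mathsf{succ}(Q)\subseteq\mathsf{succ}(A)$.
- *$v\in W_R$ if and only if there are $u\prec u'\prec v$ with $u$ and $u'$ both labelled 1.* If $v\in W_R$, choose $u'\in Q$ below $v$, and then $u\in A$ below $u'$. Conversely, $u\in A\cup Q$ implies $u'\in\mathsf{succ}(A)$. As $A$ is an antichain, $u'\notin A$, so $u'\in Q$. Since $v\in W$ by the first equivalence, we get $v\in W_R$.

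This determines $W$ and $W_R$. By Claim 2.1(a), $Q=\mathsf{sinks}(W\setminus W_R)$.

**Step 3: Recovering $Z$.** Since $B$ is an antichain, (D2) and (D3) give $Z=W\cap B$. A job of $W\cap C^-$ is therefore flexible exactly when its label is 2.

Let $v\in W\cap(I\cup C^+)$. We claim that $v$ is rigid if and only if it has a successor in $W\cup(Y\cap B)$. A job with a successor in $W$ is rigid by definition, and a job of $W$ with a successor in $B$ is rigid by (D2). Conversely, a rigid $v$ has a successor $b\in B$ by (D2). If $b\notin Y$, then $b\in\mathsf{pred}(Y)$ by (D3). Since also $b\in\mathsf{succ}(A)\setminus\mathsf{succ}(B)$, (D1) gives $b\in W$. This proves the claim.

By (2), all successors of $v$ lie in $C^+$, so Steps 1 and 2 let us test this condition. Hence the fingerprint determines $(W,Z,Q)$, and Lemma 4.1 follows. ∎

**Remark 4.5.** If $V$ has $\mu$ maximal antichains, Algorithm 1 also runs in $O^\star(\mu^5)$ time. Indeed, apply Claim 2.1(b) to $V^+$ and to its reverse. As $F$ ranges over the antichains, each of $\mathsf{succ}(F)$ and $\mathsf{pred}(F)$ takes at most $\mu+2$ values. By Claims 4.3 and 2.1(a), a reachable split is determined by the five sets $\mathsf{succ}(A)$, $\mathsf{succ}(B)$, $\mathsf{succ}(Q)$, $\mathsf{pred}(B)$ and $\mathsf{pred}(Y)$.

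## 5 Getting Down to $3^{n/2}$: Proof of Theorem 1.2

### 5.1 An $O^\star(\#\mathrm{AC})$ algorithm

The folklore dynamic program takes $O^\star(\#\mathrm{AC}\cdot\binom nm)$ time [16]. We remove the binomial factor by adding jobs one at a time in a fixed order, much as in fast zeta transforms on lattices [1].

**Lemma 5.1.** *$P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ can be solved in $O^\star(\#\mathrm{AC})$ time.*

*Proof.* Identify $V$ with $[n]$ so that $u\prec v$ implies $u<v$. Consider a digraph with nodes $(X,j,\ell)$, where $X$ is a downset, $j\in[n+1]$ and $0\le\ell\le m$. The arcs leaving $(X,j,\ell)$ are:

- an arc of weight 1 to $(X,n+1,0)$, which opens a new slot;
- if $\ell<m$, an arc of weight 0 to $(X\cup\{v\},v,\ell+1)$ for each job $v\notin X$ with $v<j$ whose predecessors all lie in $X$. This adds $v$ to the current slot.

Take a walk of weight $T$ from $(\emptyset,n+1,m)$ to a node with $X=V$. When it adds $v$, the jobs already in the current slot are larger than $v$, so none of them precedes $v$. All predecessors of $v$ are thus in earlier slots, and the walk defines a schedule of makespan at most $T$. Conversely, listing each slot of a schedule in decreasing order gives such a walk.

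Downsets correspond bijectively to antichains through $X\mapsto\mathsf{sinks}(X)$. A shortest path search therefore takes $O^\star(\#\mathrm{AC})$ time. ∎

### 5.2 Combining the two algorithms

The next claim is a variant of the antichain count in [16].

**Claim 5.2.** *If a minimum vertex cover of the comparability graph has size $k$, then $\#\mathrm{AC}\le2^n(3/4)^k$.*

*Proof.* A largest antichain has $n-k$ jobs. By Dilworth's theorem [6], $V$ can be partitioned into $n-k$ chains, say of sizes $s_1,\dots,s_{n-k}\ge1$. An antichain takes at most one job from each. By Bernoulli's inequality, $s+1\le2(3/2)^{s-1}$ for integers $s\ge1$. Hence
$$
\#\mathrm{AC}\le\prod_i(s_i+1)\le2^{n-k}(3/2)^k=2^n(3/4)^k.\qquad∎
$$

*Proof of Theorem 1.2.* Run the algorithms of Theorem 1.3 and Lemma 5.1 in parallel until one finishes. Let $k$ be as in Claim 5.2. If $k\le n/2$, then $3^k\le3^{n/2}$. Otherwise $\#\mathrm{AC}\le2^n(3/4)^{n/2}=3^{n/2}$. ∎

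## 6 Getting Down to $2^{o(n)}$: Proof of Theorem 1.1

We use two results as black boxes. The first is from a recent preprint, and we quote it in the form recorded in [14, Section 1.3]. The *width* of a CNF formula is the largest number of literals in a clause.

**Theorem 6.1 ([3, Theorem 1]).** *Satisfiability of a CNF formula $\Phi$ with $N\ge4$ variables and width at most $w$ can be decided deterministically in time*
$$
2^{O(w^2N\log\log N/\sqrt{\log N})}\,|\Phi|^{O(1)},
$$
*with constants independent of $w$.*

**Theorem 6.2 ([17, Theorem 1.1]).** *Instances of $P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ with $n$ jobs and $m$ machines can be solved deterministically in $(1+n/m)^{O(\sqrt{nm})}$ time.*

### 6.1 Short windows

Put $K=\lfloor n/m\rfloor+1\ge2$. Let $d(v)$ be the largest number of jobs in a chain that ends at $v$. The *window* of $v$ is the set of slots $\{d(v),\dots,d(v)+K-1\}$. The following is Graham's argument [8], applied to each job separately.

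**Claim 6.3.** *If there is a schedule of makespan at most $T$, then there is one that puts every job in its window.*

*Proof.* Choose a schedule $\tau$ of makespan at most $T$ that minimizes $\sum_v\tau(v)$. Fix a job $v$. Clearly $\tau(v)\ge d(v)$.

Let $v_1=v$, and let $v_{i+1}$ be a predecessor of $v_i$ that is scheduled latest. Stop at a job $v_s$ without predecessors. These jobs form a chain, so $s\le d(v)$.

Every slot $t<\tau(v)$ that contains no $v_i$ holds $m$ jobs. Otherwise the earliest $v_i$ scheduled after $t$ could be moved to $t$, lowering the sum. At most $\lfloor n/m\rfloor$ slots hold $m$ jobs, so $\tau(v)\le s+K-1\le d(v)+K-1$. ∎

Call a slot $t\in[T]$ *crowded* if it lies in the windows of more than $m$ jobs. The windows have total size $nK$, so there are at most $nK/m<K^2$ crowded slots.

### 6.2 A formula with few variables

**Lemma 6.4.** *Given $T\in[n]$, one can construct in polynomial time a CNF formula with $O(n\log K)$ variables and width $O(\log K)$ that is satisfiable if and only if there is a schedule of makespan at most $T$. Such a schedule can be read from any satisfying assignment.*

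*Proof.* Partition the jobs arbitrarily into $G=\lceil n/K^2\rceil$ *groups* of size at most $K^2$. We use the following integer unknowns:

- for each job $v$, a *delay* $\delta_v\in\{0,\dots,K-1\}$ and a *ticket* $i_v\in[K^2]$;
- for each group $g$ and crowded slot $t$, a *quota* $h_{g,t}\in\{0,\dots,K^2\}$.

We abbreviate $t_v=d(v)+\delta_v$ and impose five kinds of constraints.

1. Every unknown lies in its range, and $t_v\le T$ for every job $v$.
2. $t_u<t_v$ whenever $u\prec v$.
3. $(t_u,i_u)\ne(t_v,i_v)$ for distinct jobs $u,v$ of the same group.
4. For each job $v$ of group $g$ and each crowded slot $t$: if $t_v=t$, then $i_v\le h_{g,t}$.
5. $\sum_gh_{g,t}\le m$ for each crowded slot $t$.

**Correctness.** Given a solution, put $\tau(v)=t_v$. By constraints 1 and 2, only the capacities need checking. A slot that is not crowded lies in at most $m$ windows, so it receives at most $m$ jobs. In a crowded slot $t$, the jobs of group $g$ have distinct tickets in $[h_{g,t}]$, by constraints 3 and 4. Constraint 5 then limits the slot to $m$ jobs.

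Conversely, take a schedule as in Claim 6.3. It defines the delays. Give the jobs of each group in each slot the tickets $1,2,\dots$, and let $h_{g,t}$ be the number of jobs of $g$ in slot $t$. All constraints hold.

**Size of the formula.** Let $R\le\min\{K^2,n\}$ be the number of crowded slots. There are $RG\le Rn/K^2+R\le2n$ quotas, and hence at most $4n$ unknowns. Store each in $b=\lceil\log(K^2+1)\rceil=O(\log K)$ Boolean variables.

A constraint of kinds 1–4 involves at most four unknowns. We express it with one clause for each forbidden assignment of their bits. This takes at most $2^{4b}=n^{O(1)}$ clauses of width at most $4b$, and no new variables.

For a constraint of kind 5, pad the $G$ summands with zeros so that their number is a power of two, and add them in a balanced binary tree. Level $j$ of the tree has $O(G/2^j)$ ripple-carry adders with $O(b+j)$ binary gates each. Including the final comparison with $m$, this is $O(Gb)$ gates. We introduce one variable per gate, express each gate by clauses of width at most 3, and require the output to be true. Over all crowded slots, this adds $O(RGb)=O(nb)$ variables. ∎

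### 6.3 Combining the two regimes

*Proof of Theorem 1.1.* Assume $n\ge16$, and let $r=n/m$.

If $r\ge\log n$, apply Theorem 6.2. Its running time is $2^{O(n\log(1+r)/\sqrt r)}$. Since $\log(1+r)/\sqrt r$ decreases for $r\ge4$, this is $2^{O(n\log\log n/\sqrt{\log n})}$.

If $r<\log n$, then $\log K=O(\log\log n)$. For each $T\in[n]$, Lemma 6.4 gives a formula of polynomial size with $N=O(n\log\log n)$ variables and width $w=O(\log\log n)$. Theorem 6.1 decides it with exponent
$$
O\!\left(\frac{w^2N\log\log N}{\sqrt{\log N}}\right)=O\!\left(\frac{n(\log\log n)^4}{\sqrt{\log n}}\right).
$$
The least $T$ with a satisfiable formula is the optimal makespan. Fixing the variables one at a time finds a satisfying assignment, and so an optimal schedule, with $N$ further calls. ∎

**Remark 6.5.** If $m=\Omega(n)$, the formula has $O(n)$ variables and constant width. The running time is then $2^{O(n\log\log n/\sqrt{\log n})}$, the same as Theorem 6.1 gives for 3-SAT.

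**Remark 6.6.** Any $2^{o(N)}$ time algorithm for 3-SAT, such as that of [19], suffices for time $O(2^{\varepsilon n})$ for every fixed $\varepsilon>0$. Theorem 6.2 achieves this bound when $n/m$ exceeds a constant depending on $\varepsilon$. Otherwise the formula has $O(n)$ variables and constant width, and the sparsification lemma [10] extends subexponential time from 3-SAT to every constant width.

## 7 Conclusion and Further Research

Given the new satisfiability algorithms, $P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$ is solvable in subexponential time for any number of machines. Without them, the base drops from $1.995$ to $\sqrt3$, and the base for the vertex cover parameter drops from $169$ to $3$.

Both algorithms behind Theorem 1.2 take at least $3^{n/2}$ steps on $n/2$ disjoint chains of two jobs, so a better base needs a change to one of them. Is $O^\star(2^{|C|})$ time possible?

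Theorem 1.1 loses a factor $(\log\log n)^3$ in the exponent relative to 3-SAT, and we do not know whether this is necessary. We also do not know a near-linear reduction from 3-SAT to this scheduling problem. Such a reduction would show that time $2^{O(n^{1-\varepsilon})}$ requires a corresponding advance for satisfiability.
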